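\documentclass[a4paper]{amsart}
\usepackage{amssymb,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dd}{\,dx\,dt}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\title[Limiting estimates for nonlinear parabolic equations]{Limiting Calder\'on--Zygmund estimates\\ for nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For equations of evolutionary $p$-Laplacian type with measure data and $p>2n/(n+1)$, the flux has every fractional spatial derivative of order less than one in $L^1$. For the model equation its second differences are $O(|h|)$ in $L^1$, with a bound that is linear in the measure. These are the estimates valid for the heat equation, and they are optimal.
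\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Results}

The subject of this paper is the differentiability of the spatial gradient of solutions to
\begin{equation}\label{model}
u_t-\dv(|Du|^{p-2}Du)=\mu,
\end{equation}
where $\mu$ is a signed measure of finite mass. When $p=2$, second derivatives need not be integrable, but they fail to be so by the narrowest of margins: the second spatial differences of $Du$ are $O(|h|)$ in $L^1$. In particular $Du\in L^1(W^{\sigma,1})$ locally, for every $\sigma<1$. For stationary solutions of \eqref{model}, Avelin, Kuusi and Mingione \cite{AKM} proved that this last property survives when $p\neq2$, provided $Du$ is replaced by the flux $|Du|^{p-2}Du$. To our knowledge the evolutionary problem has remained open for every $p\ne2$. We solve it, and we also reach the endpoint, in the whole range
\begin{equation}\label{range}
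p>\frac{2n}{n+1},\qquad n\ge2,
\end{equation}
in which \eqref{model} has a fundamental solution.

We treat scalar equations of the form
\begin{equation}\label{eq}
u_t-\dv a(Du)=\mu\qquad\text{in }\Omega_T=\Omega\times(-T,0),
\end{equation}
with $\Omega\subset\R^n$ open. Fix $s\ge0$ and write $\br z:=(s^2+|z|^2)^{1/2}$. The field $a\colon\R^n\to\R^n$ is continuous, and on $\{\br z>0\}$ it is of class $C^1$ and satisfies
\begin{equation}\label{asp}
|a(z)|+|\partial a(z)|\br z\le L\br z^{p-1},\qquad
\partial a(z)\zeta\cdot\zeta\ge\nu\br z^{p-2}|\zeta|^2\quad(\zeta\in\R^n),
\end{equation}
where $0<\nu\le L$. Conditions \eqref{range} and \eqref{asp} are always assumed. For the estimate on second differences we also require that, for some $\alpha\in(0,1)$,
\begin{equation}\label{hol}
|\partial a(z)-\partial a(\xi)|\le L\br\xi^{p-2-\alpha}|z-\xi|^\alpha
\qquad\text{if }0<|z-\xi|\le\br\xi/2 .
\end{equation}
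The model field $|z|^{p-2}z$ satisfies all of these conditions with $s=0$.

\begin{remark}[Solutions]
We first state a priori estimates for \emph{energy solutions}. These are distributional solutions $u\in C^0([-T,0];L^2(\Omega))\cap L^p(-T,0;W^{1,p}(\Omega))$ with a bounded right hand side $\mu$. Only the total variation of $\mu$ enters the estimates, and general measures are recovered in Section \ref{ssola}.
\end{remark}

\subsection{Intrinsic and explicit differentiability estimates}
We use DiBenedetto's cylinders \cite{DB}
\[
Q_r^\lambda\equiv Q_r^\lambda(x_0,t_0):=B_r(x_0)\times(t_0-\lambda^{2-p}r^2,t_0).
\]
The local results concern a cylinder $Q_r^\lambda\Subset\Omega_T$ on which, for some $A\ge1$,
\begin{equation}\label{intr}
\fint_{Q_r^\lambda}\frac{|u-(u)_{Q_r^\lambda}|}{r}\dd
+\Big(\fint_{Q_r^\lambda}\br{Du}^{p-1}\dd\Big)^{\frac1{p-1}}
+\frac{|\mu|(\overline{Q_r^\lambda})}{r^{n+1}}\le A\lambda .
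\end{equation}
Every cylinder satisfies \eqref{intr} for some $A$, and the intrinsic ones are those with $A=1$. We put $\tau_hf(x,t):=f(x+h,t)-f(x,t)$ and $\tau_h^2:=\tau_h\tau_h$. Differences of gradients are measured by
\[
\Phi_\gamma(z,\xi):=(\br z+\br\xi)^{p-1-\gamma}|z-\xi|^\gamma,\qquad \Phi_\gamma(z,z):=0 .
\]
All these quantities scale like the flux, and $\Phi_1(z,\xi)$ is comparable to $|a(z)-a(\xi)|$.

\begin{theorem}[Endpoint bound for first differences]\label{T1}
Let $u$ be an energy solution to \eqref{eq} satisfying \eqref{intr}, and let $\gamma>1$. There is $c\equiv c(n,p,\nu,L,A,\gamma)$ such that
\[
\fint_{Q_{r/4}^\lambda}\Phi_\gamma\big(Du(x+h,t),Du(x,t)\big)\dd\le c\lambda^{p-1}\frac{|h|}r
\qquad\text{whenever }|h|\le r/4 .
\]
\end{theorem}

\begin{cor}[Limiting Calder\'on--Zygmund estimate]\label{C1}
In the setting of Theorem \ref{T1}, for every $\sigma\in(0,1)$ there is $c\equiv c(n,p,\nu,L,A,\sigma)$ such that
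\[
\fint_{Q_{r/4}^\lambda}|\tau_ha(Du)|\dd\le c\lambda^{p-1}\Big(\frac{|h|}r\Big)^{\sigma}.
\]
If $p>2$, then also $\fint_{Q_{r/4}^\lambda}|\tau_hDu|^{p-1}\dd\le c\lambda^{p-1}|h|/r$.
\end{cor}

Under \eqref{hol} the exponent $\sigma=1$ is reached, in the same form as for the heat equation.

\begin{theorem}[Endpoint bound for the flux]\label{T2}
Let $u$ be an energy solution to \eqref{eq} satisfying \eqref{intr}, and assume \eqref{hol}. There is $c\equiv c(n,p,\nu,L,A,\alpha)$ such that, for $0<|h|\le r/4$,
\begin{align}
\fint_{Q_{r/4}^\lambda}|\tau_h^2a(Du)|\dd&\le c\lambda^{p-1}\frac{|h|}r,\label{zyg}\\
\fint_{Q_{r/4}^\lambda}|\tau_ha(Du)|\dd&\le c\lambda^{p-1}\frac{|h|}r\log\frac r{|h|}.\label{log}
\end{align}
\end{theorem}

On the whole space the parameter $\lambda$ disappears and the estimate becomes linear.

\begin{cor}[Global linear estimate]\label{C2}
Let $\mu$ be bounded with compact support in $\R^{n+1}$. Let $u\in C^0(\R;L^2(\R^n))$, with $Du\in L^p(\R^{n+1})$, be the solution to \eqref{model} that vanishes for large negative times. Then
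\[
\sup_{h\neq0}\frac1{|h|}\int_{\R^{n+1}}\big|\tau_h^2\big(|Du|^{p-2}Du\big)\big|\dd\le c(n,p)\,|\mu|(\R^{n+1}).
\]
\end{cor}

In the time direction the natural quantity is $V(z):=\br z^{(p-2)/2}z$ rather than the flux.

\begin{theorem}[Differentiability in time]\label{T3}
Let $u$ be an energy solution to \eqref{eq} satisfying \eqref{intr}. Assume that $\fint_{Q_r^\lambda}\br{Du}^q\dd\le(A\lambda)^q$ for some $q>p/2$; when $p>2$ this follows from \eqref{intr}, with $q=p-1$. For every $\sigma\in(0,1)$ there is $c\equiv c(n,p,\nu,L,A,q,\sigma)$ such that
\[
\fint_{Q_{r/4}^\lambda}|V(Du(x,t))-V(Du(x,t-\ell))|\dd\le c\lambda^{p/2}\Big(\frac{\ell}{\lambda^{2-p}r^2}\Big)^{\sigma/2}
\]
whenever $0<\ell\le\lambda^{2-p}r^2/16$.
\end{theorem}

\subsection{General measure data problems}\label{ssola}
The next definition lists the properties provided by the usual approximation scheme; see \cite{BDGO}.

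\begin{definition}\label{sola}
Let $\mu$ be a signed measure of finite mass. A function $u\in L^1_\loc(\Omega_T)$, with a measurable field $Du$, is a SOLA (solution obtained as a limit of approximations) to \eqref{eq} if there are energy solutions $u_k$, with data $\mu_k$, such that:
\begin{itemize}
\item $u_k\to u$ in $L^1_\loc$ and $Du_k\to Du$ almost everywhere;
\item $|Du_k|^q$ is bounded in $L^1_\loc$ whenever $0<q<p-n/(n+1)$;
\item $\mu_k\to\mu$ weakly, and $\limsup_k|\mu_k|(\mathcal K)\le|\mu|(\mathcal K)$ for compact $\mathcal K\subset\Omega_T$.
\end{itemize}
\end{definition}

When $p\le2-1/(n+1)$, the field $Du$ need not be integrable, and it is the gradient of $u$ in the sense of truncations.

\begin{theorem}\label{T4}
Theorems \ref{T1}--\ref{T3} and Corollary \ref{C1} hold for every SOLA. In particular, for all $\sigma\in(0,1)$,
\[
a(Du)\in L^1_\loc\big(-T,0;W^{\sigma,1}_\loc(\Omega)\big),\qquad
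V(Du)\in W^{\sigma/2,1}_\loc\big(-T,0;L^1_\loc(\Omega)\big).
\]
\end{theorem}

\begin{remark}[Optimality]
The stationary fundamental solution of \eqref{model} has $\mu=\delta_0\otimes dt$, and its flux is a multiple of $X(x)=x/|x|^n$. By homogeneity, the integrals over $B_{|h|}$ of $|\tau^2_hX|$ and of $\Phi_\gamma(Du(x+h),Du(x))$ are positive multiples of $|h|$. Moreover $\int_{B_1}|\tau_hX|\,dx\approx|h|\log(1/|h|)$ for small $h$. Thus the rates in Theorems \ref{T1} and \ref{T2} are attained, and Theorem \ref{T1} is false for $\gamma=1$.

Next consider the Barenblatt solution $t^{-n/\beta}U(t^{-1/\beta}x)$, where $\beta=(n+1)p-2n$, extended by zero to $t<0$. The integral of $|V(Du(\cdot,t))|$ over $\{|x|<t^{1/\beta}\}$ is a positive multiple of $t^{-1/2}$. Hence $V(Du)\notin W^{1/2,1}_\loc(L^1_\loc)$.
\end{remark}

\subsection{Comparison with earlier estimates}
Fractional differentiability for nonlinear measure data problems begins with Mingione \cite{M}, who proved $Du\in W^{\sigma/(p-1),p-1}_\loc$ for all $\sigma<1$ in the elliptic case with $p\ge2$. The closest predecessor of our results is \cite{AKM}, where $a(Du)\in W^{\sigma,1}_\loc$ is obtained for elliptic equations with $p>2-1/n$. The elliptic theory has recently been developed further by De Filippis, Kuusi and Mingione \cite{DKM}. Our theorems apply to stationary solutions too, but our claim of novelty concerns the evolutionary problem.

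For parabolic equations with measure data, Baroni and Habermann \cite{BH} obtained differentiability of all orders below the limiting ones when $p=2$. In that case no intrinsic geometry is involved. For $p\ne2$, the theory provides integrability of the gradient \cite{BDGO} and pointwise potential bounds \cite{KMp,KMW,KM,DZ}; see \cite{ABDM} for recent integrability results with data in Lebesgue spaces. Differentiability of the flux is known for square integrable data, by Cianchi and Maz'ya \cite{CM}. For the porous medium equation with $L^1$ data, optimal Sobolev regularity of the solution was proved by Gess, Sauer and Tadmor \cite{GST} through a kinetic formulation, which is not used here.

\subsection{Techniques}
The guiding idea is taken from the work of Kuusi and Mingione on Riesz potentials \cite{KM}. On an intrinsic cylinder where the gradient has size $\lambda$, the equation behaves like a linear one, and the distance from $u$ to a solution of the homogeneous equation is \emph{linear} in $|\mu|$. Exit time arguments locate the cylinders on which this happens. In \cite{KM} the linear errors are summed over all scales at one point. We sum them over all points at one scale. This works precisely because they are linear: cylinders of radius $r$ with bounded overlap produce a total error $cr|\mu|$, whatever their parameters $\lambda$ may be.

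Three further ingredients are needed. First, we iterate an excess built on $\Phi_\gamma$ with $\gamma>1$. When the radius is multiplied by $\theta$, this excess decays like $\theta^\gamma$ for homogeneous solutions. The gain over $\theta$ is what gives the endpoint. It rests on a weighted bound for second derivatives, of the kind found in \cite{DS} and, for the evolutionary $p$-Laplacian, in \cite{FPS}.

Second, the excess is computed on time slices. It therefore does not refer to any intrinsic geometry, and the cylinders used at different scales need not be nested.

Third, the covering must have a cost controlled by the excess, and not by the size of the gradient as in the classical intrinsic coverings \cite{KL,AM}. We construct it in each column $B_r\times(\text{time})$ from a differential inequality for the mean slope of $u$, using F.~Riesz's rising sun argument. A different regularization of intrinsic cylinders appears in \cite{S}.

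\section{Preparations}

\subsection{General notation}
We write $Q_\varrho:=B_\varrho(0)\times(-\varrho^2,0)$ and denote averages by $(f)_{\mathcal O}$ or $\fint_{\mathcal O}f$. Replacing $a$ by $a-a(0)$, we assume $a(0)=0$. Since $\Phi_\gamma$ is nonincreasing in $\gamma$, we fix $\gamma\in(1,2)$ and write $\Phi\equiv\Phi_\gamma$. Constants $c$, and those implicit in $\lesssim$ and $\approx$, depend on $n,p,\nu,L,\gamma$. They may also depend on the number $K$ introduced below in this section, and on $A$ in the later sections. Other dependences are shown by subscripts. No constant depends on $s$.

With $H=\br z+\br\xi$, the following inequalities are standard:
\begin{equation}\label{mono}
\begin{gathered}
|a(z)-a(\xi)|\lesssim H^{p-2}|z-\xi|,\qquad (a(z)-a(\xi))\cdot(z-\xi)\gtrsim H^{p-2}|z-\xi|^2,\\
|\br z^{\kappa-1}z-\br\xi^{\kappa-1}\xi|\approx_\kappa H^{\kappa-1}|z-\xi|\qquad(\kappa>0).
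\end{gathered}
\end{equation}
Set
\[
W(z):=\br z^{\frac{p-1}\gamma-1}z,\qquad \varphi(\xi,e):=(\br\xi+e)^{p-1-\gamma}e^\gamma\quad(e\ge0).
\]
The map $W$ is a homeomorphism of $\R^n$, and
\begin{equation}\label{PW}
\Phi(z,\xi)\approx|W(z)-W(\xi)|^\gamma\approx\varphi(\xi,|z-\xi|).
\end{equation}
In particular $\Phi$ satisfies the triangle inequality up to a constant. The ratio $e\,\partial_e\varphi/\varphi$ lies between $\gamma$ and $p-1$, so $\varphi(\xi,\cdot)$ is increasing and doubling. Separating the cases $e\le|\xi-\zeta|$ and $e>|\xi-\zeta|$ gives
\begin{equation}\label{shift}
\varphi(\xi,e)\lesssim\varphi(\zeta,e)+\Phi(\xi,\zeta).
\end{equation}
Separating the cases $|z-\xi|\le\br\xi$ and $|z-\xi|>\br\xi$ gives
\begin{equation}\label{flux}
\begin{gathered}
\br z^{p-1}\lesssim\br\xi^{p-1}+\Phi(z,\xi),\\
|a(z)-a(\xi)|\lesssim\Phi(z,\xi)+\br\xi^{(p-1)(1-1/\gamma)}\Phi(z,\xi)^{1/\gamma}.
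\end{gathered}
\end{equation}
Finally, let $q_0:=\max\{1,1/(p-1)\}$. For a nonnegative integrable function $g$,
\begin{equation}\label{jensen}
\varphi\Big(\xi,\fint g\Big)\lesssim\Big(\fint\varphi(\xi,g)^{q_0}\Big)^{1/q_0}.
\end{equation}
Indeed, with $\psi:=\varphi(\xi,\cdot)^{q_0}$ the function $\psi(e)/e$ is nondecreasing. If $e_0:=\frac12\fint g>0$, then $\psi(g)\ge(g-e_0)\psi(e_0)/e_0$. Averaging gives $\fint\psi(g)\ge\psi(e_0)$, and \eqref{jensen} follows by doubling.

\subsection{Excess functionals}
For a ball $B$ of radius $r$ and $f\in W^{1,p}(B)$, define
\begin{gather*}
e(f,B,\xi):=\frac1r\inf_{k\in\R}\fint_B|f-k-\xi\cdot x|\,dx,\\
F(f,B,\xi):=\fint_B\Phi(Df,\xi)\,dx+\varphi\big(\xi,e(f,B,\xi)\big),\\
E(f,B):=\inf_{\xi\in\R^n}F(f,B,\xi),\qquad
G(f,B):=\inf_{P\text{ affine}}\fint_B|a(Df)-P|\,dx .
\end{gather*}
The second term in $F$ matters only for $p<2$, when $\Phi$ grows sublinearly. If $B'\subset B$ have comparable radii, then $E(f,B')\lesssim E(f,B)$ and $G(f,B')\lesssim G(f,B)$. From $e(f,B,\xi)\le e(f,B,\zeta)+|\xi-\zeta|$ and \eqref{shift} we get
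\begin{equation}\label{Fshift}
F(f,B,\xi)\lesssim F(f,B,\zeta)+\Phi(\xi,\zeta).
\end{equation}
Fix $\eta\in C_c^\infty(B_1)$ with unit integral. For $B=B_r(x_0)$ let $\eta_B:=r^{-n}\eta((\cdot-x_0)/r)$, and call $\xi_B:=\int\eta_BDf\,dx$ the mean slope of $f$. Integration by parts shows that $|\xi_B-\zeta|\lesssim e(f,B,\zeta)$ for every $\zeta$. Hence $\Phi(\xi_B,\zeta)\lesssim F(f,B,\zeta)$, and \eqref{Fshift} gives
\begin{equation}\label{slope}
F(f,B,\xi_B)\lesssim E(f,B).
\end{equation}

\subsection{Scaling and comparison maps}
Rescaling $Q_r^\lambda(x_0,t_0)$ to $Q_1$ means passing to
\begin{equation}\label{scale}
\tilde u(x,t):=\frac{u(x_0+rx,t_0+\lambda^{2-p}r^2t)}{\lambda r},\qquad
\tilde a(z):=\frac{a(\lambda z)}{\lambda^{p-1}},\qquad \tilde s:=\frac s\lambda .
\end{equation}
This preserves \eqref{asp} and \eqref{hol}, and it divides $\Phi,E,F,G$ by $\lambda^{p-1}$. The new datum satisfies $|\tilde\mu|(Q_1)=|\mu|(Q_r^\lambda)/(\lambda r^{n+1})$.

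Let $\mathcal T_k(y):=\max\{-k,\min\{y,k\}\}$. Test functions depending on the solution are justified by Steklov averages, as usual. Let $\chi=\chi(x)\ge0$ be a cut-off function and $k\in\R$. Testing \eqref{eq} with $\delta^{-1}\mathcal T_\delta(u-k)\chi$ and letting $\delta\to0$, we obtain for $t_1<t_2$
\begin{equation}\label{kato}
\int|u(t_2)-k|\chi\,dx\le\int|u(t_1)-k|\chi\,dx+\int_{t_1}^{t_2}\!\!\int\big(|a(Du)||D\chi|+|\mu|\chi\big)\dd .
\end{equation}

For the rest of this section, $u$ is an energy solution in $Q_1$, and $\xi\in\R^n$ and $K\ge1$ are such that
\begin{equation}\label{stand}
\begin{gathered}
m:=|\mu|(Q_1)\le K,\qquad 1/K\le\br\xi\le K,\\
\int_{Q_{1/2}}|Du|^{p-1}\dd\le K\ \text{ if }p\ge2,\qquad
\inf_{k\in\R}\int_{Q_{1/2}}|u-k|\dd\le K\ \text{ if }p<2 .
\end{gathered}
\end{equation}
Let $v$ be the energy solution to
\[
v_t-\dv a(Dv)=0\ \text{ in }Q_{1/2},\qquad v=u\ \text{ on the parabolic boundary of }Q_{1/2},
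\]
and put
\[
w:=u-v,\quad H:=\br{Du}+\br{Dv},\quad \sD:=H^{p-2}|Dw|^2,\quad \sF:=\int_{Q_1}\Phi(Du,\xi)\dd .
\]
Test the difference of the two equations with $\mathcal T_k(w)$ and use \eqref{mono}. This gives the classical bounds
\begin{equation}\label{basic}
\sup_t\int_{B_{1/2}}|w|\,dx\le m,\qquad \int_{Q_{1/2}\cap\{|w|\le k\}}\sD\dd\lesssim km\quad(k>0),
\end{equation}
the first one after dividing by $k$ and letting $k\to0$. When $p\ge2$, the comparison estimate \cite[Lemma 4.1]{KMW} states that
\begin{equation}\label{kmw}
\int_{Q_{1/2}}|Dw|^{p-1}\dd\lesssim m^{\frac{(p-1)(n+2)}{(p-1)n+p}}\lesssim m .
\end{equation}
The last step holds because the exponent is at least one and $m\le K$.

\subsection{A priori estimates for comparison maps}
We use the following classical regularity result.

\begin{theorem}\label{reg}
Let $1/8\le\varrho'<\varrho\le1$ and $s\le K$, and let $\bar v$ be an energy solution to $\bar v_t-\dv a(D\bar v)=0$ in $Q_\varrho$. Assume that $\int_{Q_\varrho}|D\bar v|^{p-1}\dd\le K$ if $p\ge2$, and that $\inf_k\int_{Q_\varrho}|\bar v-k|\dd\le K$ if $p<2$. Then $\|D\bar v\|_{C^{0,\beta_0}(Q_{\varrho'})}\le c$, where $\beta_0>0$ and $c$ depend only on $n,p,\nu,L,K,\varrho,\varrho'$.
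\end{theorem}

See \cite[Chapters VIII and IX]{DB} and, for general fields, \cite{KMj,KMp,KMW,KM}. When $p<2$, one first bounds $\bar v-k$ by the local $L^1$--$L^\infty$ estimate, which holds under \eqref{range}; see \cite[Chapter V]{DB} and \cite[Appendix A]{DGV}. Caccioppoli's inequality then bounds $D\bar v$ in $L^p$, and the gradient estimates for $p>2n/(n+2)$ apply.

By \eqref{stand}--\eqref{kmw}, Theorem \ref{reg} applies to $v$. Thus, for a constant $K_1\ge1$,
\begin{equation}\label{lip}
\sup_{Q_{1/4}}\br{Dv}+[Dv]_{C^{0,\beta_0}(Q_{1/4})}\le K_1 .
\end{equation}

\begin{lemma}\label{second}
Let $\varepsilon:=\int_{Q_{1/4}}|Dv-\xi|\dd$. Then
\begin{equation}\label{DW}
\|D[W(Dv)]\|_{L^2(Q_{1/8})}\lesssim\varepsilon .
\end{equation}
Moreover, there is a constant $\varepsilon_0>0$ such that $\varepsilon\le\varepsilon_0$ implies
\begin{equation}\label{nondeg}
\sup_{Q_{1/4}}|Dv-\xi|\le\br\xi/2,\qquad \sup_{Q_{1/6}}|Dv-\xi|\lesssim\varepsilon .
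\end{equation}
\end{lemma}

\begin{proof}
For small $\varepsilon_0$, the first inequality in \eqref{nondeg} follows from the H\"older bound in \eqref{lip}. On the ball $\{|z-\xi|\le\br\xi/2\}$ we have $\br z\approx1$. By difference quotients, each function $g=D_iv-\xi_i$ is then a local weak solution in $Q_{1/4}$ of the uniformly parabolic equation
\begin{equation}\label{lin}
g_t-\dv(\partial a(Dv)Dg)=0 .
\end{equation}
Moser's bound and Caccioppoli's inequality give $\sup_{Q_{1/6}}|g|+\|Dg\|_{L^2(Q_{1/6})}\lesssim\varepsilon$. This proves the lemma when $\varepsilon\le\varepsilon_0$. It remains to show that the left side of \eqref{DW} is always bounded by a constant.

Suppose first that $s>0$. Since $Dv$ is bounded, difference quotients again show that $D^2v\in L^2(Q_{1/5})$ and that $g=D_iv$ solves \eqref{lin}. Let $\chi$ be a cut-off function that equals one in $Q_{1/8}$ and vanishes near the parabolic boundary of $Q_{1/5}$. Put
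\[
X:=\int_{Q_{1/5}}\br{Dv}^{p-2}|D^2v|\chi\dd<\infty .
\]
We test \eqref{lin} with $\mathcal T_k(g)\chi^2$. Since $0\le\int_0^g\mathcal T_k(y)\,dy\le k|g|\le kK_1$, we find
\[
\int_{\{|D_iv|<k\}}\br{Dv}^{p-2}|DD_iv|^2\chi^2\dd\lesssim k(1+X).
\]
The set $S_k:=Q_{1/5}\cap\{k/2\le\br{Dv}<k\}$ lies in $\{|D_iv|<k\}$ for every $i$. Therefore
\[
\int_{S_k}|D^2v|^2\chi^2\dd\lesssim k^{3-p}(1+X).
\]
Summing over the dyadic numbers $k\le2K_1$ and using the Cauchy--Schwarz inequality, we get $X\lesssim\sum_kk^{(p-1)/2}(1+X)^{1/2}$, and so $X\lesssim1$. As $\gamma<2$, it follows that
\[
\int_{Q_{1/8}}|D[W(Dv)]|^2\dd\lesssim\sum_kk^{\frac{2(p-1)}\gamma-2}k^{3-p}=\sum_kk^{(p-1)(\frac2\gamma-1)}\lesssim1 .
\]

If $s=0$, let $a_j$ be the mollification of $a$ at scale $1/j$. It satisfies \eqref{asp} with $s=1/j$ and with constants independent of $j$; see \cite{M}. Let $v_j$ solve the corresponding homogeneous equation in $Q_{1/4}$, with the boundary values of $v$. Since $a_j(Dv)\to a(Dv)$ uniformly, testing with $v_j-v$ gives $v_j\to v$ and $Dv_j\to Dv$ in $L^p(Q_{1/4})$. By Theorem \ref{reg}, the gradients $Dv_j$ are uniformly bounded in $Q_{1/5}$. The previous argument thus applies to $v_j$ with uniform constants, and we conclude by lower semicontinuity.
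\end{proof}

\subsection{Comparison estimates}
The next two lemmas are our versions of the linearized comparison estimate of \cite{KM}. Since $\gamma>1$, the first one needs no lower bound on $|Dv|$.

\begin{lemma}\label{comp1}
For $0<\delta\le1/(2K)$,
\begin{align}
\int_{Q_{1/4}\cap\{H\ge\delta\}}\Phi(Du,Dv)\dd&\le c_\delta m,\label{c1a}\\
\int_{Q_{1/4}}\Phi(Du,Dv)\dd&\le c\delta^{p-1}\sF+c_\delta m .\label{c1b}
\end{align}
Consequently,
\begin{equation}\label{eps}
\varepsilon^\gamma\lesssim\int_{Q_{1/4}}\Phi(Dv,\xi)\dd\lesssim\sF+m .
\end{equation}
\end{lemma}

\begin{proof}
All sets below are subsets of $Q_{1/4}$. By \eqref{basic} we have $|\{\sD>d\}|\lesssim m/k+km/d$ for all $k,d>0$. Choosing $k=\sqrt d$ gives
\begin{equation}\label{weak}
|\{\sD>d\}|\lesssim md^{-1/2}.
\end{equation}
Where $\delta\le H\le4K_1$, we have $\sD\lesssim1$ and $\Phi(Du,Dv)\le c_\delta\sD^{\gamma/2}$. Since $\gamma/2>1/2$, the integral over this set is at most $c_\delta m$ by \eqref{weak}.

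Where $H>4K_1$, we have $H/2\le|Dw|\le H$ by \eqref{lip}. There $\sD\gtrsim1$ and $\Phi(Du,Dv)\approx|Dw|^{p-1}\approx\sD^{(p-1)/p}$. If $p\ge2$, the integral over this set is at most $cm$ by \eqref{kmw}. If $p<2$, the same follows from \eqref{weak}, because $(p-1)/p<1/2$. This proves \eqref{c1a}.

Where $H<\delta$, we have $|Du-\xi|\ge\br\xi/2$, so that $\Phi(Du,Dv)\le\delta^{p-1}\lesssim\delta^{p-1}\Phi(Du,\xi)$. This gives \eqref{c1b}. Finally, $\Phi(Dv,\xi)\approx|Dv-\xi|^\gamma$ in $Q_{1/4}$. Hence \eqref{eps} follows from H\"older's inequality and \eqref{c1b} with $\delta=1/(2K)$.
\end{proof}

\begin{lemma}\label{comp2}
If $\varepsilon\le\varepsilon_0$, then $\int_{Q_{1/4}}|a(Du)-a(Dv)|\dd\lesssim m$.
\end{lemma}

\begin{proof}
We may assume $m>0$, and again all sets are subsets of $Q_{1/4}$. By \eqref{nondeg} and \eqref{lip} we have $1/(2K)\le\br{Dv}\le K_1$. Therefore
\[
|a(Du)-a(Dv)|\lesssim\min\{|Dw|,1\}+\Phi(Du,Dv),\qquad \min\{|Dw|^2,|Dw|\}\lesssim\sD .
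\]
In view of \eqref{c1a}, it is enough to estimate the integral of $\min\{|Dw|,1\}$.

For $0<k\le1$ we have $|Dw|\lesssim k+\sD/k$. By \eqref{basic}, the function $f:=k^{-1}\mathcal T_{k/2}((|w|-k/2)_+)$ satisfies
\[
\int_{Q_{1/4}}(f+|Df|)\dd\lesssim|\{|w|>k/2\}|+k^{-2}\int_{\{|w|\le k\}}\sD\dd\lesssim\frac mk .
\]
Let $Y(t):=|\{x\in B_{1/4}:|w(x,t)|>k\}|$. Then $Y(t)\le m/k$, while Sobolev's inequality gives $Y(t)^{1-1/n}\lesssim\int_{B_{1/4}}(f+|Df|)\,dx$. Integrating in time, we obtain
\[
|\{|w|>k\}|\lesssim(m/k)^{1+1/n}\qquad(0<k\le1).
\]
Now cover $Q_{1/4}$ by the sets $\{|w|>1\}$, $\{|w|\le m\}$ and $\{k<|w|\le2k\}$, where $k=2^im\le1$ and $i\ge0$. The first set has measure at most $m$. On the others we use $\min\{|Dw|,1\}\lesssim\sD^{1/2}$, the Cauchy--Schwarz inequality and \eqref{basic}. The result is
\[
\int_{Q_{1/4}}\min\{|Dw|,1\}\dd\lesssim m+\sum_{i\ge0}(2^im^2)^{1/2}\,2^{-\frac i2(1+\frac1n)}\lesssim m .\qedhere
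\]
\end{proof}

\subsection{Decay estimates}

\begin{lemma}\label{dec1}
For $0<\theta\le1/16$,
\[
\int_{Q_{1/16}}E\big(u(t),B_\theta(x)\big)\dd\le c\theta^\gamma\sF+c_\theta m .
\]
\end{lemma}

\begin{proof}
For almost every $(x,t)\in Q_{1/16}$, put $B:=B_\theta(x)\subset B_{1/8}$ and define $\zeta$ by $W(\zeta)=(W(Dv(t)))_B$. Then $\br\zeta\le K_1$. Poincar\'e's inequality gives $e(v(t),B,\zeta)\lesssim\fint_B|Dv-\zeta|$. Hence \eqref{jensen}, \eqref{PW} and the Sobolev--Poincar\'e inequality yield
\[
F(v(t),B,\zeta)\lesssim\Big(\fint_B|W(Dv)-W(\zeta)|^{\gamma q_0}\Big)^{1/q_0}\lesssim\theta^\gamma\Big(\fint_B|D[W(Dv)]|^2\Big)^{\gamma/2}.
\]
The exponent is admissible: \eqref{range} gives $\gamma q_0<2(n+1)/(n-1)$, which is less than $2n/(n-2)$ when $n\ge3$.

By \eqref{basic} we have $e(u(t),B,\zeta)\le e(v(t),B,\zeta)+e_0$, where $e_0:=c\theta^{-n-1}m$. Therefore
\[
E(u(t),B)\lesssim F(v(t),B,\zeta)+\fint_B\Phi(Du,Dv)+\varphi(\zeta,e_0).
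\]
Let $\delta\le1/(2K)$. If $\br\zeta+e_0\ge\delta$, then $\varphi(\zeta,e_0)\le c_{\delta,\theta}m^\gamma\le c_{\delta,\theta}m$. Otherwise $\Phi(\zeta,\xi)\gtrsim1$, and by \eqref{PW} and Jensen's inequality
\[
\varphi(\zeta,e_0)\le\delta^{p-1}\lesssim\delta^{p-1}\Phi(\zeta,\xi)\lesssim\delta^{p-1}\fint_B\Phi(Dv,\xi).
\]
We integrate over $Q_{1/16}$, using Fubini's theorem, H\"older's inequality, \eqref{DW}, \eqref{c1b} and \eqref{eps}. This gives
\[
\int_{Q_{1/16}}E(u(t),B_\theta(x))\dd\le c(\theta^\gamma+\delta^{p-1})(\sF+m)+c_{\delta,\theta}m .
\]
It remains to choose $\delta:=\theta^{\gamma/(p-1)}/(2K)$.
\end{proof}

\begin{lemma}\label{dec2}
Assume \eqref{hol} and let $\gamma=1+\alpha$. For $0<\theta\le1/16$,
\[
\int_{Q_{1/16}}G\big(u(t),B_\theta(x)\big)\dd\lesssim\theta^2\int_{-1}^0G(u(t),B_1)\,dt+\sF+m .
\]
\end{lemma}

\begin{proof}
By \eqref{flux}, the left side is at most $\int_{Q_1}|a(Du)|\dd\lesssim1+\sF$. If $\varepsilon>\varepsilon_0$, then $1\lesssim\sF+m$ by \eqref{eps}, and we are done.

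Let $\varepsilon\le\varepsilon_0$ and put $\mathcal A:=\partial a(\xi)$. By \eqref{hol}, \eqref{nondeg} and \eqref{eps}, the remainder $R:=a(Dv)-a(\xi)-\mathcal A(Dv-\xi)$ satisfies $|R|\lesssim\varepsilon^\gamma\lesssim\sF+m$ in $Q_{1/6}$. Let $\psi$ solve $\psi_t-\dv(\mathcal AD\psi)=0$ in $Q_{1/6}$, with the boundary values of $v$. The difference $v-\psi$ solves the same equation with right hand side $\dv R$. Hence $\|Dv-D\psi\|_{L^2(Q_{1/6})}\lesssim\sF+m$. Together with Lemma \ref{comp2}, this gives
\begin{equation}\label{Z}
\int_{Q_{1/6}}|a(Du)-Z|\dd\lesssim\sF+m,\qquad Z:=a(\xi)+\mathcal A(D\psi-\xi).
\end{equation}

Every smooth solution $Y$ of $Y_t-\dv(\mathcal ADY)=0$ in $Q_{1/6}$ has a representation
\[
Y(z_0)=\int_{Q_{1/6}}Y\,\Gamma_{z_0}\dd\qquad(z_0\in Q_{1/8}),
\]
where $\Gamma_{z_0}(\cdot,t)\in C_c^\infty(B_{1/6})$ and $|D^2\Gamma_{z_0}|\lesssim1$. To see this, let $\chi$ be a cut-off function that equals one in $Q_{1/7}$ and vanishes near the parabolic boundary of $Q_{1/6}$. Apply Duhamel's formula to $\chi Y$ and integrate by parts; the fundamental solution is then evaluated only away from its pole.

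We apply the representation to the components of $D^2Z$. On each time slice we may subtract any affine map from $Z$ and then integrate by parts twice. Using also \eqref{Z}, we find
\[
\sup_{Q_{1/8}}|D^2Z|\lesssim\int_{-1/36}^0\inf_{P\text{ affine}}\int_{B_{1/6}}|Z-P|\dd\lesssim\int_{-1}^0G(u(t),B_1)\,dt+\sF+m .
\]
By Taylor's formula, $G(u(t),B_\theta(x))\le\fint_{B_\theta(x)}|a(Du)-Z|+c\theta^2\sup_{Q_{1/8}}|D^2Z|$. Integrating over $Q_{1/16}$ and using \eqref{Z} once more finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1} and Corollary \ref{C1}}\label{S3}

\subsection{Proof of Theorem \ref{T1}}
There are six steps. Steps 2--5 deal with a single scale, and Step 6 iterates the resulting inequality.

\subsection*{Step 1: Normalization}
Subtract $(u)_{Q_r^\lambda}$ from $u$ and apply \eqref{scale} with $r/4$ in place of $r$. We may then assume that $u$ is an energy solution in $Q_4$ with
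\begin{equation}\label{norm}
\int_{Q_4}\big(|u|+\br{Du}^{p-1}+|\mu|\big)\dd\lesssim1 .
\end{equation}
The letters $r$ and $\lambda$ are now free for other uses. Note that $s\lesssim1$. By \eqref{kato}, with a suitable $t_1\in(-16,-9)$,
\begin{equation}\label{mass}
\sup_{-9\le t\le0}\int_{B_3}|u(t)|\,dx\lesssim1 .
\end{equation}
For $r\le1$ and $\varrho\le2$, define
\[
\cE(r,\varrho):=\int_{Q_\varrho}E\big(u(t),B_r(x)\big)\dd .
\]
Our aim is to find a constant $r_0\in(0,1/4]$ such that
\begin{equation}\label{goal}
\cE(r,3/2)\lesssim r\qquad\text{for }0<r\le r_0 .
\end{equation}

\subsection*{Step 2: Evolution of the mean slope}
Fix $r\le1$, $\varrho'\in[1,2]$ and $x_0\in B_{\varrho'}$. Put $B:=B_r(x_0)$, $t_*:=-(\varrho')^2$ and $J:=[t_*,0]$. For $t\in J$, set
\begin{gather*}
\xi(t):=-\int u(t)D\eta_B\,dx,\qquad b(t):=\br{\xi(t)},\\
N(t):=E(u(t),B)+r\fint_B|\mu(x,t)|\,dx+r .
\end{gather*}
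Thus $\xi(t)$ is the mean slope of $u(t)$ on $B$. The function $N$ is integrable by \eqref{norm} and \eqref{mass}, and
\begin{equation}\label{Nint}
\int_{B_{\varrho'}}\int_JN\,dt\,dx_0\lesssim\cE(r,\varrho')+r .
\end{equation}
By the equation, $\xi$ is absolutely continuous and
\[
\xi_i'=\int\big(a(Du)-a(\xi(t))\big)\cdot DD_i\eta_B\,dx-\int\mu D_i\eta_B\,dx .
\]
Using \eqref{flux}, H\"older's inequality and \eqref{slope}, we conclude that
\begin{equation}\label{ode}
r^2|\xi'|\lesssim N+b^{(p-1)(1-1/\gamma)}N^{1/\gamma}\qquad\text{a.e.\ in }J .
\end{equation}

\subsection*{Step 3: Exit times and the intrinsic parameter}
Let $\Psi(y):=\int_1^y\omega^{1-p}\,d\omega$, and choose $\kappa\equiv\kappa(p)>0$ so small that
\begin{equation}\label{kappa}
\min\{\Psi(2y)-\Psi(y),\ \Psi(y)-\Psi(y/2)\}\ge\kappa y^{2-p}\qquad\text{for all }y>0 .
\end{equation}
If $p\ge2$, let $M:=\infty$. If $p<2$, let $M:=cr^{-n-1}$, with $c\ge1$ so large that $b\le M$; this is possible by \eqref{mass}. We construct a continuous function $\lambda\colon J\to(0,\infty)$ with the following four properties:
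\begin{gather}
\max\{b,r^{1/(p-1)}\}\le\lambda\le M,\label{L1}\\
|\Psi(\lambda(t))-\Psi(\lambda(t'))|\le\kappa r^{-2}|t-t'|,\label{L2}\\
\int_{\{\lambda>b\}}\lambda^{p-1}\,dt\lesssim\int_JN\,dt,\label{L3}\\
\int_{t'}^{t''}N\,dt\le r^2\lambda(t'')+\int_{t'}^{t''}\lambda^{p-1}\,dt\qquad\text{if }\lambda<M\text{ on }[t',t''].\label{L4}
\end{gather}

Let $y$ solve
\[
r^2y'=N-y^{p-1},\qquad y(t_*)=r^{1/(p-1)} .
\]
Since $N\ge r$, the solution exists on $J$ and satisfies $y\ge y(t_*)$. Integrating the equation therefore gives
\begin{equation}\label{yint}
\int_Jy^{p-1}\,dt\le\int_JN\,dt .
\end{equation}
Put $f:=\max\{b,\min\{y,M\}\}$. By \eqref{ode} and Young's inequality,
\begin{equation}\label{fode}
r^2|f'|\le\tfrac\kappa2f^{p-1}+c\,(N+y^{p-1}).
\end{equation}
Define $\lambda_\pm$ and $\lambda$ by
\[
\Psi(\lambda_\pm(t)):=\max_{t'\in J,\ \pm(t'-t)\ge0}\big[\Psi(f(t'))-\kappa r^{-2}|t-t'|\big],\qquad\lambda:=\max\{\lambda_-,\lambda_+\}.
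\]
These functions are well defined and continuous, and $f\le\lambda_\pm\le\max_Jf$. This gives \eqref{L1}. Property \eqref{L2} holds because $\Psi(\lambda)$ is a maximum of $\kappa r^{-2}$-Lipschitz functions. If $\lambda<M$ on $[t',t'']$, then $y\le\lambda$ there, and \eqref{L4} follows by integrating the equation for $y$.

To prove \eqref{L3}, let $t'<t''$ be the endpoints of a component of $\{\lambda_->f\}$. Since $\lambda_-(t_*)=f(t_*)$, we have $\lambda_-(t')=f(t')$ at the exit time $t'$. The function $\Psi(\lambda_-(t))+\kappa r^{-2}t$ is the running maximum of $\Psi(f(t))+\kappa r^{-2}t$, so it is constant on $(t',t'')$. In other words $r^2\lambda_-'=-\kappa\lambda_-^{p-1}$ there. By \eqref{fode},
\begin{align*}
\kappa\int_{t'}^{t''}\lambda_-^{p-1}\,dt&=r^2\big(\lambda_-(t')-\lambda_-(t'')\big)\le r^2\big(f(t')-f(t'')\big)\\
&\le\frac\kappa2\int_{t'}^{t''}\lambda_-^{p-1}\,dt+c\int_{t'}^{t''}(N+y^{p-1})\,dt .
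\end{align*}
We absorb the first term, sum over the components and use \eqref{yint}. This yields $\int_{\{\lambda_->f\}}\lambda_-^{p-1}\,dt\lesssim\int_JN\,dt$. Reversing time gives the same bound for $\lambda_+$. At a point where $\lambda>b$, we have $\lambda=\lambda_->f$, or $\lambda=\lambda_+>f$, or $\lambda=f\le y$. Together with \eqref{yint}, this proves \eqref{L3}.

\subsection*{Step 4: A chain of intrinsic cylinders}
Let $\vartheta:=\min\{1,(n+1)p-2n\}$, which is positive by \eqref{range}. By \eqref{L1}, there is a constant $c_1\ge1$ such that
\[
r^2\lambda^{2-p}\le c_1r^\vartheta .
\]
Here we use the lower bound for $\lambda$ when $p\ge2$, and the upper bound when $p<2$. Suppose that $1\le\varrho\le\varrho'-c_1r^\vartheta$. Start from $t_0:=0$ and, as long as $t_j>-\varrho^2$, define
\begin{gather*}
\lambda_j:=\lambda(t_j),\qquad T_j:=r^2\lambda_j^{2-p},\qquad t_{j+1}:=t_j-T_j/256,\\
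I_j:=[t_j-T_j,t_j],\qquad \mathcal Q_j:=Q_r^{\lambda_j}(x_0,t_j).
\end{gather*}
The process ends after finitely many steps, and $I_j\subset J$. Up to a null set, the cylinders $Q_{r/16}^{\lambda_j}(x_0,t_j)$ cover $B_{r/16}(x_0)\times(-\varrho^2,0)$. By \eqref{kappa} and \eqref{L2},
\begin{equation}\label{slow}
\lambda_j/2\le\lambda\le2\lambda_j\qquad\text{on }I_j .
\end{equation}
The intervals $I_j$ have bounded overlap. Indeed, if $t\in I_j$, then $T_j\approx r^2\lambda(t)^{2-p}$. The corresponding intervals $(t_{j+1},t_j)$ are disjoint, have length $T_j/256$, and lie within distance $T_j$ of $t$.

If $\lambda(t)=b(t)$ for some $t\in I_j$, we call $j$ \emph{nondegenerate} and put $\xi_j:=\xi(t)$ for one such $t$. Otherwise we call $j$ \emph{degenerate} and let $\xi_j$ be any vector of length $\lambda_j$. Since $s\le b\le\lambda$, in both cases $\br{\xi_j}\approx\lambda_j$.

We claim that, after rescaling $\mathcal Q_j$ to $Q_1$, conditions \eqref{stand} hold with the vector $\xi_j/\lambda_j$ and with $K\lesssim1$.

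Suppose first that $\lambda=M$ at some point of $I_j$. Then $p<2$ and $\lambda_jr^{n+1}\gtrsim1$, so the claim follows from \eqref{norm} and \eqref{mass}.

Otherwise \eqref{L4} and \eqref{slow} give $\fint_{I_j}N\,dt\lesssim\lambda_j^{p-1}$. In particular $|\mu|(\mathcal Q_j)\lesssim\lambda_jr^{n+1}$. Since $b\le2\lambda_j$ on $I_j$, \eqref{Fshift} and \eqref{slope} also give $\fint_{I_j}F(u(t),B,0)\,dt\lesssim\lambda_j^{p-1}$. It follows that
\[
\fint_{\mathcal Q_j}\br{Du}^{p-1}\dd\lesssim\lambda_j^{p-1},
\]
and that $e(u(t),B,0)\lesssim\lambda_j$ for some $t$ in the earlier half of $I_j$. Applying \eqref{kato} to the rescaled solution from that time on, we get $\inf_k\int_{Q_{1/2}}|\tilde u-k|\dd\lesssim1$. The claim is proved.

\subsection*{Step 5: Summation}
We now show that
\begin{equation}\label{sum}
\sum_j\int_{\mathcal Q_j}\Phi(Du,\xi_j)\dd\lesssim r^n\int_JN\,dt .
\end{equation}
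By \eqref{slope}, the $j$-th term is at most $cr^n\int_{I_j}\big(N+\Phi(\xi(t),\xi_j)\big)\,dt$.

If $j$ is degenerate, then $I_j\subset\{\lambda>b\}$ and $\Phi(\xi(t),\xi_j)\lesssim\lambda(t)^{p-1}$ on $I_j$.

If $j$ is nondegenerate, put $\omega_j:=\lambda_j^{1-p}\fint_{I_j}N\,dt$. Integrating \eqref{ode} over $I_j$ and using $b\le2\lambda_j$, we find
\[
|\xi(t)-\xi_j|\lesssim\lambda_j\min\{1,\omega_j+\omega_j^{1/\gamma}\}\lesssim\lambda_j\omega_j^{1/\gamma}\qquad(t\in I_j).
\]
Hence $\Phi(\xi(t),\xi_j)\lesssim\lambda_j^{p-1}\omega_j=\fint_{I_j}N\,dt$.

These bounds, the bounded overlap and \eqref{L3} prove \eqref{sum}.

By Step 4, Lemma \ref{dec1} applies on every $\mathcal Q_j$. In the original variables it reads
\[
\int_{Q_{r/16}^{\lambda_j}(x_0,t_j)}E(u(t),B_{\theta r}(x))\dd\le c\theta^\gamma\int_{\mathcal Q_j}\Phi(Du,\xi_j)\dd+c_\theta r|\mu|(\mathcal Q_j).
\]
No power of $\lambda_j$ multiplies the last term. We sum over $j$, using \eqref{sum} and the bounded overlap, and obtain
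\[
\int_{-\varrho^2}^0\int_{B_{r/16}(x_0)}E(u(t),B_{\theta r}(x))\dd\le c\theta^\gamma r^n\int_JN\,dt+c_\theta r|\mu|(B\times J).
\]
Now divide by $r^n$ and integrate over $x_0\in B_{\varrho'}$. Since $\varrho'\ge\varrho+r$, \eqref{Nint} and \eqref{norm} give
\begin{equation}\label{step}
\cE(\theta r,\varrho)\le c_2\theta^\gamma\cE(r,\varrho')+c_\theta r
\end{equation}
whenever $\theta\le1/16$, $\varrho\ge1$ and $\varrho+c_1r^\vartheta\le\varrho'\le2$. The constant $c_2$ does not depend on $\theta$.

\subsection*{Step 6: Iteration and conclusion}
Since $\gamma>1$, we can fix $\theta\le1/16$ with $c_2\theta^\gamma\le\theta/2$. Let $r_k:=\theta^kr_0$, $\varrho_0:=2$ and $\varrho_{k+1}:=\varrho_k-c_1r_k^\vartheta$. Choose $r_0\le1/4$ so small that $\varrho_k\ge3/2$ for all $k$. Then \eqref{step} gives
\[
\frac{\cE(r_{k+1},\varrho_{k+1})}{r_{k+1}}\le\frac12\,\frac{\cE(r_k,\varrho_k)}{r_k}+c .
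\]
Taking $\xi=0$ in the definition of $E$, we see from \eqref{norm} and \eqref{mass} that $\cE(r_0,2)\lesssim1$. Hence $\cE(r_k,3/2)\lesssim r_k$ for all $k$. Since $E$ is monotone up to a constant on balls of comparable radii, \eqref{goal} follows.

Let $0<|h|\le r_0/3$. By the triangle inequality for $\Phi$,
\[
\fint_{B_{|h|}(x)}\Phi\big(Du(y+h,t),Du(y,t)\big)\,dy\lesssim E\big(u(t),B_{3|h|}(x)\big).
\]
Integrating over $(x,t)\in Q_{5/4}$ and using \eqref{goal}, we arrive at
\[
\int_{Q_1}\Phi\big(Du(x+h,t),Du(x,t)\big)\dd\lesssim|h| .
\]
For $r_0/3<|h|\le1$, this follows directly from \eqref{norm}. Scaling back completes the proof.\qed

\subsection{Proof of Corollary \ref{C1}}
Take $\gamma=1/\sigma$. By \eqref{mono},
\[
|a(z)-a(\xi)|\lesssim\Phi_\gamma(z,\xi)^{\sigma}(\br z+\br\xi)^{(p-1)(1-\sigma)} .
\]
The first assertion now follows from H\"older's inequality, Theorem \ref{T1} and \eqref{intr}. The second assertion is the case $\gamma=p-1$ of Theorem \ref{T1}.\qed

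\section{Proof of Theorems \ref{T2} and \ref{T3} and of Corollary \ref{C2}}

In the proofs of the two theorems we keep the normalization \eqref{norm} and the notation of Section \ref{S3}.

\subsection{Proof of Theorem \ref{T2}}
Let $\gamma=1+\alpha$ and
\[
\cG(r,\varrho):=\int_{Q_\varrho}G(u(t),B_r(x))\dd .
\]
On the cylinders of Step 4, Lemma \ref{dec2} reads
\begin{multline*}
\int_{Q_{r/16}^{\lambda_j}(x_0,t_j)}G(u(t),B_{\theta r}(x))\dd\\
\lesssim\theta^2r^n\int_{I_j}G(u(t),B)\,dt+\int_{\mathcal Q_j}\Phi(Du,\xi_j)\dd+r|\mu|(\mathcal Q_j).
\end{multline*}
We sum over $j$ and integrate over $x_0$ as in Step 5. By \eqref{sum}, \eqref{Nint} and \eqref{goal},
\[
\cG(\theta r,\varrho)\le c_3\theta^2\cG(r,\varrho')+c\big(\cE(r,\varrho')+r\big)\le c_3\theta^2\cG(r,\varrho')+cr
\]
whenever $r\le r_0$, $\varrho\ge1$ and $\varrho+c_1r^\vartheta\le\varrho'\le3/2$. Moreover $\cG(r,3/2)\lesssim1$ by \eqref{norm}. Fix $\theta\le1/16$ with $c_3\theta^2\le\theta/2$, and iterate as in Step 6, now with $\varrho_k$ decreasing from $3/2$ and staying above $5/4$. We obtain a constant $\bar r\in(0,r_0]$ such that $\cG(r,5/4)\lesssim r$ for $r\le\bar r$.

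Second differences of affine maps vanish, so
\[
\fint_{B_{|h|}(x)}|\tau_h^2a(Du)(y,t)|\,dy\lesssim G\big(u(t),B_{3|h|}(x)\big).
\]
Integration over $Q_{5/4}$ gives $\|\tau_h^2a(Du)\|_{L^1(Q_1)}\lesssim|h|$ for $|h|\le\bar r/3$. For $\bar r/3<|h|\le1$, this follows from \eqref{norm}. This proves \eqref{zyg}.

For \eqref{log}, choose $k\ge0$ with $1/2<2^k|h|\le1$ and use Marchaud's identity
\[
\tau_h=2^{-k}\tau_{2^kh}-\sum_{i=0}^{k-1}2^{-i-1}\tau^2_{2^ih}.
\]
Together with \eqref{norm} and the bound just proved, it gives $\|\tau_ha(Du)\|_{L^1(Q_1)}\lesssim(k+1)|h|$. After scaling back, this is \eqref{log}.\qed

\subsection{Proof of Theorem \ref{T3}}
We may assume $\sigma>1/2$, and we take $\gamma=1/\sigma$. Constants may now also depend on $q$. After normalization, $0<\ell\le1$ and $\int_{Q_4}\br{Du}^q\dd\lesssim1$. Write $z_1:=Du(x,t)$ and $z_2:=Du(x,t-\ell)$. For $\lambda>0$, put
\[
\Sigma_\lambda:=\{(x,t)\in Q_1:\lambda\le\br{z_1}+\br{z_2}<2\lambda\},\qquad r:=\lambda^{(p-2)/2}\ell^{1/2},
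\]
so that $\ell=\lambda^{2-p}r^2$. We claim that
\begin{equation}\label{level}
\int_{\Sigma_\lambda}\Phi(z_1,z_2)\dd\lesssim r .
\end{equation}
If $r>r_0$, this follows from \eqref{norm}. Let $r\le r_0$, and use the notation of Step 2 with $\varrho'=3/2$. For $(x,t)\in\Sigma_\lambda$ with $x\in B$, put $\zeta_1:=\xi(t)$ and $\zeta_2:=\xi(t-\ell)$. We show that
\begin{equation}\label{point}
\Phi(z_1,z_2)\lesssim\Phi(z_1,\zeta_1)+\Phi(z_2,\zeta_2)+\fint_{t-\ell}^tN\,dt' .
\end{equation}
If $|z_i-\zeta_i|\ge\lambda/4$ for some $i$, then $\Phi(z_i,\zeta_i)\gtrsim\lambda^{p-1}\gtrsim\Phi(z_1,z_2)$, and \eqref{point} holds.

Otherwise $\lambda/2\le\br{\zeta_1}+\br{\zeta_2}\le3\lambda$. Integrate \eqref{ode} from $t-\ell$ up to $t$, stopping earlier if $b$ reaches the value $4\lambda$. If it does, the curve $\xi$ has already travelled a distance of at least $\lambda\ge|\zeta_1-\zeta_2|/3$. In either case, with $\omega:=\lambda^{1-p}\fint_{t-\ell}^tN\,dt'$,
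\[
|\zeta_1-\zeta_2|\lesssim\lambda\min\{1,\omega+\omega^{1/\gamma}\}\lesssim\lambda\omega^{1/\gamma}.
\]
Thus $\Phi(\zeta_1,\zeta_2)\lesssim\lambda^{p-1}\omega$, and \eqref{point} follows from the triangle inequality for $\Phi$.

Integrate \eqref{point} over $\Sigma_\lambda\cap(B\times\R)$, divide by $r^n$, and integrate over $x_0\in B_{3/2}$. By \eqref{slope}, \eqref{Nint} and \eqref{goal}, we obtain \eqref{level}.

On $\Sigma_\lambda$ we have $|V(z_1)-V(z_2)|^\gamma\approx\lambda^{\gamma p/2-p+1}\Phi(z_1,z_2)$. Therefore \eqref{level} and H\"older's inequality give
\[
\int_{\Sigma_\lambda}|V(z_1)-V(z_2)|\dd\lesssim\ell^{\sigma/2}\big(\lambda^{p/2}|\Sigma_\lambda|\big)^{1-\sigma}.
\]
Since $|\Sigma_\lambda|\lesssim\min\{1,\lambda^{-q}\}$ and $q>p/2$, the sum over $\lambda=2^k$, $k\in\mathbb Z$, is at most $c\ell^{\sigma/2}$. Scaling back gives the theorem.\qed

\subsection{Proof of Corollary \ref{C2}}
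By scaling, we may assume $|\mu|(\R^{n+1})=1$. Testing with $\mathcal T_k(u)$ gives $\sup_t\|u(t)\|_{L^1}\le1$ and $\int|D\mathcal T_k(u)|^p\dd\le k$. The Gagliardo--Nirenberg inequality then yields $\int|\mathcal T_k(u)|^{p(n+1)/n}\dd\lesssim k$. Choosing $k=d^{n/(n+1)}$, we recover the familiar bound
\[
|\{|Du|>d\}|\lesssim kd^{-p}+k^{1-p(n+1)/n}\lesssim d^{-(p-1)-1/(n+1)} .
\]
The rescaling \eqref{scale} with $\lambda=r^{-n-1}$ preserves the total mass of the datum, so these bounds hold for $\tilde u$ as well. Consequently \eqref{intr} holds, with $A\equiv A(n,p)$, on every cylinder $Q_r^\lambda$ with $\lambda=r^{-n-1}$. For $r\ge4|h|$, \eqref{zyg} gives
\[
\int_{Q_{r/4}^\lambda}\big|\tau_h^2(|Du|^{p-2}Du)\big|\dd\lesssim\lambda r^{n+1}|h|=|h| .
\]
The time length of $Q^\lambda_{r/4}$ is $r^{(n+1)p-2n}/16$, which tends to infinity with $r$ by \eqref{range}. We center these cylinders at the origin and let $r\to\infty$.\qed

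\section{Proof of Theorem \ref{T4}}

Let $u_k$ be as in Definition \ref{sola}, and let $u$ satisfy \eqref{intr}. By \eqref{range},
\[
p-\frac n{n+1}>\max\Big\{p-1,\frac p2\Big\}.
\]
In Theorem \ref{T3} we may therefore assume $q<p-n/(n+1)$, by H\"older's inequality. By Vitali's theorem, $\br{Du_k}^{p-1}\to\br{Du}^{p-1}$ and $\br{Du_k}^q\to\br{Du}^q$ in $L^1(Q_r^\lambda)$. Hence, for large $k$, the solutions $u_k$ satisfy the hypotheses of Theorems \ref{T1}--\ref{T3} on the same cylinder, with $2A$ in place of $A$. The integrands in the conclusions are nonnegative continuous functions of the gradient and its translates. Since $Du_k\to Du$ almost everywhere, Fatou's lemma transfers all the estimates to $u$.

Finally, on any standard cylinder compactly contained in $\Omega_T$, the hypotheses of Corollary \ref{C1} and Theorem \ref{T3} hold with $\lambda=1$ and some finite $A$. Given $\sigma<1$, apply these two results with an exponent $\sigma'\in(\sigma,1)$. Integrating the resulting bounds against $|h|^{-n-\sigma}\,dh$ and $\ell^{-1-\sigma/2}\,d\ell$ near the origin shows that the two Gagliardo seminorms in the statement are locally finite.\qed

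\end{document}
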